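\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Tc{\mathcal{T}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Rc{\mathcal{R}}
\def\ind{\mathbf{1}}
\def\ep{\varepsilon}
\def\Var{\mathrm{Var}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cly}[lem]{Corollary}
\numberwithin{equation}{section}
\title{Cutoff for random walk on the emerging giant component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the lazy random walk on the largest component of $G(n,(1+\ep)/n)$, started from a typical vertex, has cutoff whenever $\ep\to0$ and $\ep^3n\to\infty$. The mixing time is asymptotic to $4\kappa^{-2}\ep^{-3}\log(\ep^3n)$, where $\kappa$ is the mean conductance of the Yule tree. We also find the order of the window and show that the profile is Gaussian. This carries the cutoff theorem of Berestycki, Lubetzky, Peres and Sly (2018), where $\ep$ is fixed, down to the edge of the critical window.
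\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classifications:} Primary 60J10, 05C80; secondary 60K37, 60F05, 60J80.}}

\section{Introduction}
We study the time that a random walk needs to reach equilibrium on the largest component $\Cc_1$ of the Erd\H{o}s--R\'enyi graph $G(n,p)$ just after this component has become giant. Throughout,
\begin{equation}\label{e:regime}
p=\frac{1+\ep}{n},\qquad \ep=\ep(n)\to0,\qquad M:=\ep^3n\to\infty .
\end{equation}
The last condition says exactly that $p$ lies above the critical window. In this regime $\Cc_1$ resembles an expander on roughly $M$ vertices whose edges have been stretched into paths with length of order $\ep^{-1}$. Almost critical trees hang from these paths. The trees are dead ends which hold nearly all of the vertices, and because of them the walk needs of order $\ep^{-3}$ steps to cross a single path.

The lazy random walk $(X_t)_{t\geq0}$ on a graph stays where it is with probability $1/2$ and otherwise crosses a uniformly chosen incident edge. Write $P_v$ for its law from $v$ and $\pi$ for its stationary distribution, and put
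\[d_v(t):=\max_{U}|P_v(X_t\in U)-\pi(U)|,\qquad t^v_{\rm mix}(\eta):=\min\{t:d_v(t)\leq\eta\}.\]
There is cutoff from $v$ if the leading order of $t^v_{\rm mix}(\eta)$ does not depend on $\eta\in(0,1)$.

For fixed $\ep>0$, the mixing time from the worst vertex has order $\log^2n$ by \cite{bkw} and \cite{fr}. It is shown in \cite{blps} that from a typical vertex the simple random walk has cutoff at a multiple of $\log n$, with a window of at most $(\log n)^{1/2+o(1)}$. Inside the critical window the mixing time has order $n$ by \cite{np}. In the regime (\ref{e:regime}), which separates these two, the worst-case mixing time has order $\ep^{-3}\log^2M$ by \cite{dlp}; see also \cite{kpt} for meeting times. The worst case is dictated by a few unusually long paths. As far as we know, it has remained open whether there is cutoff from a typical vertex anywhere in this regime.

Two constants appear in the answer. The Yule tree consists of one edge leaving the root followed by an infinite binary tree, and its edges have independent exponential resistances of mean one. Let $\kappa$ be the expected effective conductance from its root to infinity. Next, let $q$ be the extinction probability of a Poisson$(1+\ep)$ Galton--Watson tree. Let $A,A'$ be independent copies of the conductance from the root to infinity in this tree, conditioned on survival and with unit resistances. Define
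\begin{equation}\label{e:h}
h=h(\ep):=\frac{1-q}{4(1+q)}\,\Eb\left[AA'\,\frac{\log(1+A+A'+AA')}{A+A'+AA'}\right].
\end{equation}
We will see that $0<\kappa\leq1$ and $h\sim\kappa^2\ep^3/4$. Our first result gives the location of the cutoff. The second describes the window, with $\Phi$ the standard normal distribution function.

\begin{thm}\label{t:cut}
Assume (\ref{e:regime}) and let $v$ be a uniformly chosen vertex of $\Cc_1$. For every $\eta\in(0,1)$,
\[\frac{t^v_{\rm mix}(\eta)}{\ep^{-3}\log(\ep^3n)}\longrightarrow\frac{4}{\kappa^2}\qquad\text{in probability.}\]
\end{thm}

\begin{thm}\label{t:prof}
There is a function $w=w(\ep)$, bounded away from $0$ and $\infty$ as $\ep\to0$, such that in the setting of Theorem \ref{t:cut}, for every $s\in\mathbb R$,
\[d_v\left(\left\lfloor h^{-1}\log M+s\,w\,\ep^{-3}\sqrt{\log M}\right\rfloor\right)\longrightarrow\Phi(-s)\qquad\text{in probability.}\]
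\end{thm}

No rate is required in (\ref{e:regime}), so $M$ may diverge arbitrarily slowly. The centre in Theorem \ref{t:prof} uses $h$ because replacing it by $\kappa^2\ep^3/4$ may cause a shift larger than the window. We do not show that $w(\ep)$ converges. Gaussian profiles are known for random regular graphs \cite{ls} and for non-backtracking walks on the configuration model \cite{bs}.

Our method is the one used by Bowditch \cite{bow} to prove a quenched central limit theorem on Galton--Watson trees with leaves. There the walk is cut at regenerations on the backbone, and a second moment bound for the time lost in dead ends gives an annealed limit theorem. Following \cite{bosz}, this is made quenched by showing that two walks soon occupy disjoint subtrees. We apply this scheme to the Green distance, the negative logarithm of a hitting probability (see \cite{bhm}), in place of the graph distance. All estimates must be uniform as the tree becomes critical. This rules out the usual regeneration times, since the backbone walk then approaches a Brownian motion, which has no points of increase. We instead allow the walk to backtrack through a buffer whose length has order $\ep^{-1}$. Buffers of this kind were used for the Einstein relation in \cite{gmp} and \cite{guo}.

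The principle that a walk on a sparse random graph mixes when its entropy on the approximating tree reaches the logarithm of the size of the graph is taken from \cite{blps}; see also \cite{blp}, \cite{bl} and \cite{sy}. The description of $\Cc_1$ that we use is from \cite{dklp}, and standard facts on electrical networks and branching processes can be found in \cite{lp}.

In Section \ref{s:ann} we construct the regenerations, prove an annealed central limit theorem for the Green distance and compute its drift. In Section \ref{s:que} we replace the Green distance by a local quantity and make the limit theorem quenched. In Section \ref{s:mix} we transfer it to $\Cc_1$ and prove both theorems.

\section{An annealed central limit theorem}\label{s:ann}
We first bound the size of the dead ends. From now on $\ep$ is small, and $c,C$ are positive constants that do not depend on it. Let $\mu:=(1+\ep)q$ and $\Lambda:=1+\ep-\mu$. Then $1-\mu\sim\ep$ and $1-q\sim\Lambda\sim2\ep$.

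Call a non-negative random variable $W$ \emph{tame} if $\Pb(W>r)\leq C\exp(-r^c)$ for all $r\geq1$, uniformly in $\ep$ and in any other index. Tame variables have bounded moments of every order. By a union bound, a product of two tame variables is tame, and so is a sum of a tame number of tame variables. Neither fact needs independence.

To \emph{decorate} a multigraph, replace each edge by a path whose length $\ell$ has law $\Pb(\ell=k)=(1-\mu)\mu^{k-1}$, $k\geq1$. Then make every vertex, old or new, the root of a Poisson$(\mu)$ Galton--Watson tree. All these choices are independent. The original vertices and edges form the \emph{kernel}, the subdivided graph is the \emph{backbone}, and the attached trees are \emph{traps}. The \emph{cell} of a kernel edge is its path together with the traps at the interior vertices of that path. If $Q$ is a finite, connected, rooted union of cells and traps, its \emph{size} is
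\[\|Q\|:=1+\#\{\text{kernel edges of }Q\}+\ep\,\mathrm{rad}(Q)+\ep^2|E(Q)|,\]
where $\mathrm{rad}(Q)$ is the largest distance in $Q$ from the root.

Let $\xi$ be a Poisson$(\Lambda)$ variable conditioned to be at least $2$. A \emph{fresh tree} is a decorated Galton--Watson tree with offspring law $\xi$. The tree $\Tc$ is defined in the same way, except that the number of kernel children of its root $\rho$ is Poisson$(\Lambda)$ conditioned to be at least $3$. Let $X$ be the lazy walk on $\Tc$ from $\rho$, and let $\Pb$ be the annealed law. We write $\Tc_x$ for the subtree formed by $x$ and its descendants, and $\Rc(x)$ for the resistance from $x$ to infinity in $\Tc_x$.

Set $a:=\lceil1/(10\ep)\rceil$ and call a kernel edge \emph{long} if $\ell\geq a$. A \emph{node} is either $\rho$ or the lower end of a long edge. The \emph{gate} $x^-$ of a node $x\neq\rho$ is its ancestor at distance $a$, and the backbone path from $x^-$ to $x$ is its \emph{buffer}. The \emph{piece} $Q_x$ of a node $x$ is the part of $\Tc_x$ that lies above the next nodes. These next nodes are included as leaves and are called the \emph{exits} of $Q_x$. The nodes form a branching process with independent pieces, and \emph{generation} always refers to this process.

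\begin{lem}\label{l:size}
Cells, traps and pieces have tame sizes. In particular pieces are finite, and each has at least two exits.
\end{lem}
\begin{proof}
The number of vertices $|B|$ of a trap has the Borel law, so Stirling's formula gives
\[\Pb(|B|=k)=\frac{(\mu k)^{k-1}e^{-\mu k}}{k!}\leq Ck^{-3/2}e^{-c\ep^2k}.\]
Using $e^y-1\leq ye^y$, we get $\Eb[e^{\theta\ep^2|B|}]\leq1+C\theta\ep$ for small $\theta>0$. The number of edges of a cell is at most a sum of $\ell$ independent copies of $|B|$. Since $\Eb[(1+C\theta\ep)^\ell]\leq2$ for a small constant $\theta$, this number is tame after multiplication by $\ep^2$.

Let $b_j$ be the probability that a trap has height at least $j$. Comparison with the critical tree gives $b_j\leq C/j$, and a union bound gives $b_{j+1}\leq\mu b_j$. Hence $b_j\leq C\ep e^{-c\ep j}$ for $j\geq\ep^{-1}$. As $\Eb[\ell]\leq C/\ep$ and $\ep\ell$ is tame, the radius of a cell or a trap is tame after multiplication by $\ep$.

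Finally, $\Pb(\ell<a)\leq(1-\mu)(a-1)$, so a kernel vertex other than $\rho$ has on average at most $1/2$ child edges that are not long. The offspring numbers have bounded exponential moments. The number of kernel edges in a piece therefore has an exponential tail, uniformly in $\ep$. Exploring them one at a time shows that $\|Q_x\|$ is bounded by a sum of a tame number of tame variables. There are at least two exits because every kernel vertex has at least two kernel children.
\end{proof}

In a fresh tree, split a unit flow equally along a binary subtree of the kernel. This gives
\begin{equation}\label{e:res}
\Eb[\Rc]\leq\sum_{k\geq1}2^{-k}\Eb[\ell]\leq C/\ep,\qquad\text{so}\qquad\alpha:=\Eb\left[\frac{a}{a+\Rc}\right]\geq c .
\end{equation}
Here $a/(a+\Rc(x))$ is the probability that the walk from a node $x$ never visits $x^-$.

For an exit $y$ of $Q_x$, let $y'$ be the next exit in a fixed cyclic order and put
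\[\beta(y):=\frac{a}{2\ep^{-1}\|Q_x\|+\Rc(y')}.\]
If the node $y$ descends from the node $x$, let $u(x,y)$ be the product of $(1+\beta(z))^{-1}$ over the nodes $z\neq x$ on the geodesic from $x$ to $y$. The following estimate is in the spirit of \cite[Lemma 2.2]{dgpz}.

\begin{lem}\label{l:hit}
The walk from $x$ hits $y$ with probability at most $u(x,y)$, whether it runs on $\Tc$ or on $\Tc_x$. If $x\neq\rho$, the walk from $y$ hits $x^-$ with probability at most $u(x,y)$. Both in $\Tc$ and in a fresh tree,
\[\Eb\Big[\max_{y\text{ in generation }g}u(\rho,y)\Big]\leq Ce^{-cg}.\]
\end{lem}
\begin{proof}
Let $y$ be an exit of $Q_x$. The conductance to infinity through $y'$ is at least $\beta(y)/a$, both from $y^-$ and from $x$, while a buffer has conductance $1/a$. So the walk from $y^-$ hits $y$, and the walk from $x$ hits $x^-$, each with probability at most $(1+\beta(y))^{-1}$. The strong Markov property gives the first two claims.

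In a fresh tree let $\Theta_r:=\Eb\sum_y(1+\beta(y))^{-r}$, the sum being over the exits of the first piece $Q$. By (\ref{e:res}) we have $\Pb(\beta(y)<b\mid Q)\leq Cb\|Q\|$. Therefore
\[\Theta_r\leq Cb\,\Eb[\|Q\|^2]+(1+b)^{-r}\Eb[\|Q\|]\leq1/2\]
if we take the constant $b$ small and then the constant $r$ large. Given $Q$, the variable $\beta(y)$ is independent of $\Tc_y$. By induction, the expected sum of $u(\rho,y)^r$ over generation $g$ is at most $C2^{-g}$ in either tree. Jensen's inequality completes the proof.
\end{proof}

A node $x\neq\rho$ is a \emph{regeneration node} if the walk visits $x$ and never visits $x^-$ afterwards. Such nodes lie on a single ray. List them in order as $x_1,x_2,\dots$, let $\tau_i$ be the hitting time of $x_i$, and set $x_0:=\rho$, $\tau_0:=0$. Let $V_i$ be the total size of the pieces of the nodes visited during $[\tau_i,\tau_{i+1})$.

\begin{prp}\label{p:reg}
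The variables $V_0+V_1$ and $\ep^3\tau_2$ are tame.
\end{prp}
\begin{proof}
At the first visit to a node $x\neq\rho$, call the trajectory so far and the pieces of the nodes visited earlier the \emph{history}. Given the history, $\Tc_x$ is a fresh tree, and $x$ is a regeneration node with probability $\alpha$.

Let $T_g$ be the hitting time of generation $g$ and fix an integer $r\geq1$. Say that trial $j$ succeeds if, after $T_{jr}$, the walk reaches generation $(j+1)r$ before the gate of $X_{T_{jr}}$. Given the history, this has probability at least $\alpha$, and the outcome is known at time $T_{(j+1)r}$. By Lemma \ref{l:hit}, the probability that the trial succeeds and the gate is visited later is at most $Ce^{-cr}$. Considering trials $1,\dots,r$ and $r+1,\dots,2r$ separately, we obtain
\begin{equation}\label{e:gen}
\Pb(\tau_2>T_{2r^2})\leq2(1-\alpha)^r+Cre^{-cr}.
\end{equation}

Generations $1,\dots,g$ contain at most $g$ regeneration nodes. Given the history at any first visit, the expected number of nodes in these generations that remain to be discovered is therefore at most $g/\alpha$. By repeated use of Markov's inequality, more than $r\lceil2g/\alpha\rceil$ of them are ever visited with probability at most $2^{-r}$. Taking $g=2r^2$ and using (\ref{e:gen}), we see that the number of nodes visited by time $\tau_2$ is tame. The piece of each newly visited node has tame size by Lemma \ref{l:size}. Hence $V_0+V_1$ is tame.

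Suppose that $k$ nodes have been visited and that their pieces have total size $W$. Until it finds a new node, the walk stays in the union of these pieces. This is a tree with at most $W\ep^{-2}$ edges and diameter at most $2W\ep^{-1}$. By the commute time identity, the expected time to find a new node is at most $8W^2\ep^{-3}$ from any of its vertices. By the Markov property, this time divided by $W^2\ep^{-3}$ has an exponential tail, uniformly in $k$ and $\ep$. So $\ep^3\tau_2$ is at most $(V_0+V_1)^2$ times a sum of a tame number of tame variables.
\end{proof}

Let $Y$ be the sequence of backbone vertices visited by $X$, with consecutive repetitions removed. It is a simple random walk on the backbone and is independent of the traps. Given $\Tc$ and $Y$, the times between its moves are independent, and the law of each depends only on the trap and the backbone degree of the current vertex. We generate these times from independent uniform variables attached to the steps of $Y$.

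Suppose that $Y$ has just reached a node $x$ for the first time. Then $x=x_i$ if and only if two conditions hold. The first is that exactly $i-1$ of the nodes strictly between $\rho$ and $x$ have not had their gate visited since they were reached. The second is that $Y$ never returns to $x^-$. The first condition is determined by the past. The second involves only $\Tc_x$ and the future of $Y$, because all buffers have the same length. Consequently the backbone of $\Tc_{x_i}$ and the remainder of $Y$ are independent of the past and of the rest of the backbone. Their law is that of a fresh backbone with a buffer attached, and a walk on it, conditioned on the walk avoiding the gate. In particular all $\tau_i$ are finite.

For $i\geq1$, let the \emph{block} $\Lc_i$ consist of the following:
\begin{itemize}
\item the decorated tree $\Tc_{x_i}$ with the strict descendants of $x_{i+1}$ removed and $x_{i+1}$ marked;
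\item the part of $Y$ between the first visits to $x_i$ and $x_{i+1}$, with its uniform variables.
\end{itemize}
By the previous paragraph the blocks are i.i.d., and we extend them to an i.i.d.\ sequence indexed by $\mathbb Z$. The variable $V_i$ is a function of $\Lc_i$. The duration $\Delta_i:=\tau_{i+1}-\tau_i$ also depends on the traps along the buffer of $x_i$, so it is a function of $(\Lc_{i-1},\Lc_i)$. These traps are independent of the backbone and of $Y$. Hence $\tau_2-\tau_1$ already has the stationary law, and Proposition \ref{p:reg} shows that all $V_i$ and $\ep^3\Delta_i$ are tame.

We now introduce the Green distance
\[\Gamma(y):=-\log P_\rho(X\text{ hits }y).\]
Let $\gamma(y)$ be the conductance from $y$ to infinity after the strict descendants of $y$ have been removed. If $y$ has parent $z$, let $b(y)$ be the sum of $\gamma(z)$ and the conductance from $z$ to infinity through the siblings of $y$. The series and parallel laws give
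\begin{equation}\label{e:rec}
\Gamma(y)-\Gamma(z)=\log(1+b(y)),\qquad\gamma(y)=\frac{b(y)}{1+b(y)}.
\end{equation}
Because of the buffer, $\gamma(x_i)\leq1/a$. Iterating (\ref{e:rec}) from $x_i$ to $x_{i+1}$ gives
\[\Gamma(x_{i+1})-\Gamma(x_i)=\phi_i(\gamma(x_i)),\qquad\gamma(x_{i+1})=\psi_i(\gamma(x_i)).\]
Here $\phi_i:[0,1/a]\to[0,\infty)$ and $\psi_i:[0,1/a]\to[0,1/a]$ are increasing functions, determined by the marked backbone of $\Lc_i$. For $m\geq1$ put $\phi_i^{(m)}:=\phi_i\circ\psi_{i-1}\circ\dots\circ\psi_{i-m}(0)$.

\begin{lem}\label{l:green}
We have $\sup\phi_i\leq CV_i^2$ and $\Eb[\phi_i(0)]\geq c$. For $i\geq0$, every kernel vertex $z$ visited during $[\tau_i,\tau_{i+1}]$ satisfies $0\leq\Gamma(z)-\Gamma(x_i)\leq CV_i^2$. Moreover,
\begin{equation}\label{e:forget}
\Eb\Big[\sup_{\gamma\leq1/a}\big|\phi_i\circ\psi_{i-1}\circ\dots\circ\psi_{i-m}(\gamma)-\phi_i^{(m)}\big|^2\Big]\leq Ce^{-cm}.
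\end{equation}
\end{lem}
\begin{proof}
Suppose that the backbone edge above $y$ lies in $Q_x$. Any route from the parent of $y$ to infinity that avoids this edge crosses the whole buffer of $x$ or of an exit of $Q_x$. Hence $b(y)\leq\|Q_x\|/a$, and this remains true when $\gamma(x_i)$ is replaced by any value in $[0,1/a]$. A geodesic descending through $Q_x$ uses at most $\|Q_x\|/\ep$ of its edges. Both upper bounds now follow from (\ref{e:rec}).

Differentiating (\ref{e:rec}) gives $\psi_i'=e^{-2\phi_i}$, and shows that $\phi_i'$ is at most the distance from $x_i$ to $x_{i+1}$. With $\theta_i:=e^{-2\phi_i(0)}$, the supremum of the difference in (\ref{e:forget}) is thus at most $CV_i\theta_{i-1}\cdots\theta_{i-m}$. The factors in this product are independent.

Now $e^{-\phi_i(0)}$ is the probability that the walk on $\Tc_{x_i}$ from $x_i$ hits $x_{i+1}$. By Lemma \ref{l:hit}, $\theta_1\cdots\theta_k\leq u(x_1,x_{k+1})$. The node $x_{k+1}$ is at least $k$ generations below $x_1$, and the law of $\Tc_{x_1}$ has density at most $1/\alpha$ with respect to that of a fresh tree. So $\Eb[\theta_1]^k\leq Ce^{-ck}$ for every $k$, which forces $\Eb[\theta_1]\leq e^{-c}$. Since $\theta_i\leq1$, this proves (\ref{e:forget}). It also gives $\Eb[\phi_i(0)]\geq c$ by Jensen's inequality.
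\end{proof}

By (\ref{e:forget}), $\phi_i^{(m)}$ converges in $L^2$ to a stationary ergodic sequence $\bar\phi_i$, and $\sum_{i \geq 1}|\phi_i(\gamma(x_i))-\bar\phi_i|<\infty$ a.s. For fixed $\ep$ we conclude that
\begin{equation}\label{e:lln}
\Gamma(x_i)/\tau_i\longrightarrow\Eb[\bar\phi_1]/\Eb[\Delta_1]\qquad\text{a.s.}
\end{equation}
We identify this limit by a stationarity argument of the type introduced in \cite{lpp}.

\begin{lem}\label{l:h}
The limit in (\ref{e:lln}) is the constant $h$ of (\ref{e:h}). Furthermore, $\kappa\in(0,1]$ and $h\sim\kappa^2\ep^3/4$.
\end{lem}
\begin{proof}
Join the roots of two independent Poisson$(1+\ep)$ Galton--Watson trees by an edge, start the walk at one of these roots, and condition the union to be infinite. The tree seen from the walk is stationary by \cite[Theorem 3.1]{lpp}. If the first step is a move, the two sides of the edge crossed are again independent Poisson trees, conditioned on at least one being infinite.

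In a Poisson$(1+\ep)$ tree conditioned to survive, the number of children with an infinite line of descent is Poisson$(\Lambda)$ conditioned to be positive, and it equals one with probability $\mu$. Each such vertex carries an independent trap; see \cite[Section 5.7]{lp}. The tree is therefore a path of $\ell-1$ edges, with traps, leading to a fresh tree. The stationary tree thus differs from $\Tc$ only in its first piece, which is finite. The law of that piece played no part in the existence of the regenerations or in the law of the blocks, so (\ref{e:lln}) holds with the same limit.

Orient every edge towards the end of the ray $x_1,x_2,\dots$. For an edge oriented from $y$ to $z$, put $f(y,z):=-\log P_y(X\text{ hits }z)$ and $f(z,y):=-f(y,z)$. Put also $f(y,y):=0$. The sequence $f(X_k,X_{k+1})$ is stationary, and its sum over $k<\tau_i$ is $\Gamma(x_i)$. It is integrable, since its terms are bounded by logarithms of degrees. By Birkhoff's theorem, the limit in (\ref{e:lln}) equals $\Eb[f(X_0,X_1)]$.

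Suppose that the first step is a move, which has probability $1/2$. Let $A$ and $A'$ be the conductances to infinity on the sides of $X_0$ and $X_1$, and write $S:=A+A'+AA'$. From $X_1$, the walk escapes on the side of $X_1$ with probability $A'(1+A)/S$ and on the other side with probability $A/S$. The conditional mean of $f(X_0,X_1)$ is therefore
\[\frac{A'(1+A)\log(1+A)-A\log(1+A')}{S}.\]
Averaging over the exchange of $A$ and $A'$ turns this into $AA'\log(1+S)/(2S)$. This vanishes unless both sides are infinite, an event of conditional probability $(1-q)/(1+q)$. We obtain (\ref{e:h}).

For the asymptotics, let $A$ be conditioned on survival. We first show that $A/\ep$ converges in law to the conductance of the Yule tree. Multiply all resistances by $\ep$. Let $r_k$ be the resistance, and $l_k$ the rescaled distance, from the root to the $k$th level of the kernel. Since $\Pb(\xi=2)\to1$ and $\ep\ell$ converges to an exponential variable, $(r_k,l_k)$ converges in law to the corresponding pair for the Yule tree. For that tree $l_k\to\infty$ a.s.\ by non-explosion, and $r_k$ increases to a limit, which is finite by the flow used in (\ref{e:res}).

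Let $\vartheta$ be the unit current flow to level $k$. Its energy is $r_k$, so $\vartheta(x)^2l_k\leq r_k$ for every $x$ in that level. Continue the flow to infinity through the subtrees below level $k$. By Thomson's principle and (\ref{e:res}), the conditional mean of $\ep/A-r_k\geq0$ given the first $k$ levels is at most
\[C\sum_x\vartheta(x)^2\leq C\sqrt{r_k/l_k}.\]
Letting $\ep\to0$ and then $k\to\infty$ proves the convergence in law.

The branching recursion for the conductance gives $\Eb[A]=(1+\ep)\Eb[A/(1+A)]$. This holds with the conditioning too, because $A=0$ on extinction. Equivalently,
\[\Eb\left[\frac{A^2}{1+A}\right]=\frac{\ep}{1+\ep}\Eb[A].\]
Jensen's inequality gives $\Eb[A]\leq\ep$, and it follows that $\Eb[(A/\ep)\ind_{\{A>r\ep\}}]\leq\ep+1/r$ for every $r>0$. Hence $\Eb[A]/\ep\to\kappa\in(0,1]$. Since $\log(1+S)/S$ is at most one and tends to one in probability, the expectation in (\ref{e:h}) is asymptotic to $\kappa^2\ep^2$. The prefactor is asymptotic to $\ep/4$.
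\end{proof}

Lemmas \ref{l:green} and \ref{l:h} give $\Eb[\Delta_1]=\Eb[\bar\phi_1]/h\asymp\ep^{-3}$. The variables $\chi_i:=\bar\phi_i-h\Delta_i$ are stationary and centred, and $|\chi_i|$ is tame. For $j\geq2$, the variable $\phi_j^{(j-1)}-h\Delta_j$ is independent of $\chi_0$. So (\ref{e:forget}) gives $|\mathrm{Cov}(\chi_0,\chi_j)|\leq Ce^{-cj}$, and
\[\varsigma^2:=\lim_{k\to\infty}k^{-1}\Var(\chi_1+\dots+\chi_k)\leq C,\]
with convergence uniform in $\ep$. The traps keep this variance from degenerating.

\begin{lem}\label{l:var}
We have $\varsigma^2\geq c$.
\end{lem}
\begin{proof}
Condition on the marked backbones and on the paths of $Y$ in all the blocks. This determines every $\bar\phi_i$ and leaves the traps i.i.d. Given the traps as well, the mean of $\Delta_1+\dots+\Delta_k$ is an affine function of their numbers of vertices. At a vertex $y$ of backbone degree two with trap $B_y$, each visit of $Y$ lasts $2|B_y|$ steps on average. So the coefficient of $|B_y|$ is $2L(y)$, where $L(y)$ is the number of visits in these $k$ blocks. The Borel law has variance $\mu(1-\mu)^{-3}\geq c\ep^{-3}$. By the law of total variance,
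\[\Var(\chi_1+\dots+\chi_k)\geq c\,h^2\ep^{-3}\,\Eb\sum_yL(y)^2,\]
where we keep only the interior vertices $y$ of the buffers of $x_2,\dots,x_{k+1}$.

Consider the part of $Y$ between its last visit to $x_{i+1}^-$ and its first visit to $x_{i+1}$. Replacing this crossing by another one does not change which nodes are regeneration nodes. The crossing is therefore a simple random walk on $\{0,\dots,a\}$ from $0$, conditioned to reach $a$ before returning to $0$. It makes $(a^2-1)/3$ visits to the interior on average. By the Cauchy--Schwarz and Jensen inequalities, each buffer contributes at least $ca^3$ to $\Eb\sum_yL(y)^2$. Since $h\asymp\ep^3$, the variance is at least $ck$.
\end{proof}

Define $\sigma^2:=\varsigma^2/\Eb[\Delta_1]\asymp\ep^3$, and let $\iota=\iota(t)$ be the number of regeneration nodes reached by time $t$.

\begin{cly}\label{c:ann}
If $\ep\to0$ and $\ep^3t\to\infty$, then $(\Gamma(x_\iota)-ht)/(\sigma\sqrt t)$ converges in $\Pb$-distribution to a standard normal variable.
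\end{cly}
\begin{proof}
Let $k:=\lfloor t/\Eb[\Delta_1]\rfloor$ and $m:=\lceil k^{1/10}\rceil$. Let $\tilde\chi_i$ be $\phi_i^{(m)}-h\Delta_i$ minus its mean. This is a function of $\Lc_{i-m},\dots,\Lc_i$. With high probability,
\begin{equation}\label{e:max}
|\iota-k|\leq k^{2/3}\qquad\text{and}\qquad\max_{0\leq i\leq2k}\big(V_i^2+h\Delta_i\big)+\max_{m<i\leq2k}|\tilde\chi_i|\leq k^{1/10}.
\end{equation}
The first bound is Chebyshev's inequality for the one-dependent sequence $\Delta_i$, and the second follows from tameness. We have
\[\Gamma(x_\iota)-ht=\Gamma(x_1)-h\tau_1+\sum_{i=1}^{\iota-1}\big(\phi_i(\gamma(x_i))-h\Delta_i\big)-h(t-\tau_\iota).\]
By (\ref{e:max}) and Lemma \ref{l:green}, the terms outside the sum and the first $m$ summands contribute $o(\sqrt k)$. By (\ref{e:forget}), replacing the other summands by $\tilde\chi_i$ costs $O(ke^{-cm})$ in $L^1$. Split the indices into residue classes modulo $m+1$ and apply Doob's inequality to each class. This shows that moving the upper limit of the sum by at most $k^{2/3}+1$ costs $O(m^{1/2}k^{1/3})$ in $L^2$, uniformly in the amount moved. Hence
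\begin{equation}\label{e:approx}
\Gamma(x_\iota)-ht=\sum_{i=m+1}^k\tilde\chi_i+o_{\Pb}(\sqrt k).
\end{equation}

We use the following case of the theorem of \cite{berk}. Suppose that each row of a triangular array consists of $k$ centred, $m$-dependent variables with bounded fourth moments, where $m^3/k\to0$. Suppose also that every sum of $j$ consecutive terms has variance at most $Cj$, and that the row sum has variance $(1+o(1))k$. Then the row sum divided by $\sqrt k$ is asymptotically standard normal.

By (\ref{e:forget}), the covariances of $\tilde\chi_i$ decay exponentially, and the sum in (\ref{e:approx}) has variance $(\varsigma^2+o(1))k$. Lemma \ref{l:var} allows us to apply the theorem to $\tilde\chi_i/\varsigma$. Finally, $\varsigma^2k\sim\sigma^2t$.
\end{proof}

\section{A quenched central limit theorem}\label{s:que}
The Green distance depends on the whole tree, so we need a local substitute before we can pass to a finite graph. In this section $M\to\infty$ and $t\asymp\ep^{-3}\log M$. Put
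\[K:=\lceil(\log M)^2\rceil,\qquad R:=\lceil(\log M)^{1/4}\rceil.\]
The following definitions apply to any tree built from cells and traps and rooted at a kernel vertex. The \emph{tube} of a kernel vertex $z$ is the set of kernel vertices within kernel distance $R$ of the geodesic from $\rho$ to $z$. The walk reaches $z$ \emph{directly} if it hits $z$ before any kernel vertex outside this tube. Let $F(z)$ be the quenched probability that $z$ is hit, and $F_R(z)$ the quenched probability that it is reached directly. Let $Z_j$ be the last kernel vertex visited by time $j$, and define
\[I^-:=-\log F_R(Z_t),\qquad I^+:=\max_{j\leq t}\big(-\log F_R(Z_j)\big).\]
Let $\Gc$ be the event that by time $t$ the walk has visited at most $K$ kernel vertices and has reached each of them directly.

\begin{prp}\label{p:que}
On $\Tc$ we have $\Pb(\Gc)\to1$ and $I^+-I^-=o_\Pb(\sqrt{\log M})$. For two walks that are conditionally independent given $\Tc$, the two copies of $(I^--ht)/(\sigma\sqrt t)$ converge jointly in distribution to independent standard normal variables.
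\end{prp}
\begin{proof}
We keep the notation of Corollary \ref{c:ann}, so $k\asymp\log M$. With high probability $\iota\leq2k$ and $\sum_{i\leq2k}V_i\leq K$. In that case at most $K$ kernel vertices are visited by time $t$.

Every visited kernel vertex of kernel depth at most $K$ is visited before $\tau_{K+1}$. Suppose that $V_i\leq R$ for all $i\leq K$. Then the kernel vertices visited during $[\tau_i,\tau_{i+1})$ lie within kernel distance $R$ of $x_i$, which is an ancestor of every kernel vertex visited later. So all kernel vertices visited before $\tau_{K+1}$ are reached directly. By tameness it follows that $\Pb(\Gc)\to1$. It also follows that, summing over kernel vertices of depth at most $K$,
\[\Eb\sum_z\big(F(z)-F_R(z)\big)\leq\Eb\Big[\sum_{i\leq K}V_i\,;\ \max_{i\leq K}V_i>R\Big]\longrightarrow0 .\]
The probability of visiting such a vertex with $F_R(z)<F(z)/2$ is at most twice the left-hand side. Since $F_R\leq F=e^{-\Gamma}$, Lemma \ref{l:green} and (\ref{e:max}) show that, with high probability,
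\begin{equation}\label{e:sand}
\Gamma(x_\iota)\leq I^-\leq I^+\leq\Gamma(x_\iota)+Ck^{1/10}.
\end{equation}

Now take two walks $X$ and $X'$. Let $x=x_{i_0}$ be the first regeneration node of $X$ in generation at least $m$, so that $i_0\leq m$. Define $x'$ in the same way for $X'$. Let $E$ be the event that $X$ never visits $x'$ and $X'$ never visits $x$. Given $\Tc$, the walk $X$ is independent of $x'$, and $X'$ is independent of $x$. Lemma \ref{l:hit} therefore gives $\Pb(E^c)\leq Ce^{-cm}$.

Decompose $E$ according to $x$, $x'$ and the two backbone paths up to the first visits to these nodes. Neither path has entered $\Tc_x$ or $\Tc_{x'}$. These two subtrees are disjoint, so they are independent fresh trees. The only remaining requirement is that each walk subsequently avoids its own gate. Hence, conditionally on $E$, the blocks of $X$ from $x$ onwards and the blocks of $X'$ from $x'$ onwards form two independent copies of $(\Lc_i)_{i\geq1}$.

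The sum $\sum_{i=i_0+m}^{i_0+k-1}\tilde\chi_i$ depends only on the blocks from $x$ onwards. It differs from the sum in (\ref{e:approx}) by at most $2m$ terms, which is negligible by (\ref{e:max}). The same holds for $X'$. The result follows from (\ref{e:approx}), (\ref{e:sand}) and Corollary \ref{c:ann}.
\end{proof}

The square of a quenched probability is the probability of the same event for two walks. So Proposition \ref{p:que} says that the quenched distribution function of $(I^\pm-ht)/(\sigma\sqrt t)$ has mean tending to $\Phi$ and variance tending to zero.

\section{Mixing on the giant component}\label{s:mix}
We now transfer Proposition \ref{p:que} to $\Cc_1$, using the structure theorem \cite[Theorem 2]{dklp}. Let $\Lambda'$ be normal with mean $\Lambda$ and variance $1/(\ep n)$. Take $n$ independent Poisson$(\Lambda')$ variables, keep those that are at least $3$, and condition on their sum being even. Generate a multigraph with these degrees by the configuration model, and let $H$ be its decoration. The theorem states that, under (\ref{e:regime}), any graph property that holds with high probability for $H$ also holds with high probability for $\Cc_1$. We may therefore work with $H$.

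Let $N$ be the number of kernel vertices and $N_j$ the number of degree $j$. Let $(r_j)$ be the Poisson$(\Lambda)$ law conditioned to be at least $3$. We have $|\Lambda'-\Lambda|\leq\ep M^{-2/5}$ with high probability, and the parity condition has probability tending to $1/2$. Chebyshev's inequality then shows that, with high probability,
\begin{equation}\label{e:deg}
N\asymp M,\qquad\sum_je^jN_j\leq CN,\qquad\sum_jj\,|N_j/N-r_j|\leq M^{-1/3}.
\end{equation}
We condition on a degree sequence satisfying (\ref{e:deg}). All kernel degrees are then at most $D:=2\log M$.

Fix $s$, set $w:=\sigma h^{-3/2}\ep^3\asymp1$, and consider any integer sequence
\begin{equation}\label{e:t}
t=h^{-1}\log M+(s+o(1))\,w\,\ep^{-3}\sqrt{\log M}.
\end{equation}
Then $(\log M-ht)/(\sigma\sqrt t)\to-s$ and $\sigma\sqrt t\asymp\sqrt{\log M}$.

For a kernel vertex $x$, take the universal cover of the kernel rooted at a lift of $x$. Give each of its vertices and edges a copy of the trap or cell of its projection. The walk on $H$ from $x$ lifts to a lazy walk on this tree, and we define $\Gc$ and $I^\pm$ through the lift. Put
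\[\Hc^-:=\Gc\cap\{I^+\leq\log M-(\log M)^{1/3}\},\qquad\Hc^+:=\Gc\cap\{I^-\geq\log M\}.\]
We write $Z_t$ for the last kernel vertex visited in $H$ and $\hat Z_t$ for its lift.

\begin{lem}\label{l:trans}
Let $x$ be a uniformly chosen kernel vertex. Then $P_x(\Hc^-)\to\Phi(-s)$ and $P_x(\Hc^+)\to\Phi(s)$ in probability. Moreover, with high probability,
\begin{equation}\label{e:coll}
\sum_zP_x(\Hc^+,Z_t=z)^2\leq\frac{(\log M)^8}{M}.
\end{equation}
\end{lem}
\begin{proof}
Run two lifted walks, stopping each at time $t$ or on reaching its $(K+1)$th kernel vertex. As they move, reveal the traps and incident cells of all kernel vertices within kernel distance $R$ of those visited. This determines $\Hc^\pm$ for both walks. The number of pairings of half-edges required is at most
\[J:=2(K+1)D^{R+2}=\exp\big(O((\log M)^{1/4}\log\log M)\big).\]
Each pairing leads to a previously seen vertex with probability at most $CJD/M$. Until this happens, all new cells and traps are independent and have the same laws as in $\Tc$. By (\ref{e:deg}), the degree of each new vertex can be coupled with that of the corresponding vertex of $\Tc$, with failure probability at most $C(M^{-1/3}+JD/M)$. Here we use that the size-biased version of $(r_j)$ is the law of $\xi+1$. The whole exploration thus agrees with the one on $\Tc$ with probability tending to one. By Proposition \ref{p:que}, the first two moments of $P_x(\Hc^\pm)$ converge to $\Phi(\pm s)$ and $\Phi(\pm s)^2$. This proves the first claim.

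The left-hand side of (\ref{e:coll}) is the probability that two independent walks both satisfy $\Hc^+$ and have the same value of $Z_t$. On $\Hc^+$, the vertex $\hat Z_t$ is reached directly and $F_R(\hat Z_t)\leq1/M$. So $P_x(\Hc^+,\hat Z_t=\hat z)\leq1/M$ for every $\hat z$, and the case of equal lifts contributes at most $1/M$.

For the other case, reveal only the edges at the first $K$ kernel vertices visited by each lifted walk. This takes at most $2KD$ pairings. If two distinct visited lifts have the same projection, then one of these pairings leads to a previously seen vertex. The annealed probability of this is at most $CK^2D^3/M\leq C(\log M)^7/M$. Markov's inequality gives (\ref{e:coll}).
\end{proof}

It remains to show that a distribution satisfying (\ref{e:coll}) mixes in a time negligible compared with the window. The \emph{star} $W_z$ of a kernel vertex $z$ is the union of its trap and its incident cells, rooted at $z$. Let $W_z^\circ$ be its vertex set with the other kernel vertices removed. These sets cover $H$, each edge of $H$ lies in at most two stars, and $X_t\in W^\circ_{Z_t}$. Set
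\[L:=(\log M)^{1/10},\qquad\delta:=(\log M)^{-10},\qquad T:=\lceil L^4\ep^{-3}\rceil=o(\ep^{-3}\sqrt{\log M}).\]
By Lemma \ref{l:size} and (\ref{e:deg}), the star of a uniformly chosen kernel vertex has tame size. The cells are independent and have of order $\ep^{-2}$ edges on average. The inequalities of Chebyshev and Markov show that, with high probability,
\begin{equation}\label{e:stars}
|V(H)|\asymp|E(H)|\asymp M\ep^{-2},\qquad\sum_z\|W_z\|\ind_{\{\|W_z\|>L\}}\leq\delta M,
\end{equation}
and that $\sum_z\|W_z\|^2=O_\Pb(M)$. In particular $\pi(W_z^\circ)\leq C\|W_z\|/M$. By the Cauchy--Schwarz inequality, any union of $o(M)$ of the sets $W_z^\circ$ has mass $o_\Pb(1)$, uniformly in the choice of the sets. This holds both for $\pi$ and for the uniform measure.

We also need the expansion of the kernel. By \cite[Lemma 5.3]{bkw}, a configuration model on $N$ vertices with all degrees between $3$ and $N^{0.02}$ has conductance bounded below by an absolute constant, with high probability. Cheeger's inequality then gives, for every function $f$,
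\begin{equation}\label{e:gap}
\sum_z(f(z)-\bar f)^2\leq C\sum_{\text{kernel edges }yz}(f(y)-f(z))^2,
\end{equation}
where $\bar f$ is the average of $f$ over the kernel, weighted by kernel degree. We combine this with a weak Poincar\'e argument in the sense of \cite{rw}. Let $P$ be the transition matrix of the lazy walk on $H$.

\begin{lem}\label{l:smooth}
If (\ref{e:stars}) and (\ref{e:gap}) hold, then every $g:V(H)\to[0,1]$ satisfies
\[\sum_z\max_{W_z}\big|P^{2T}g-\pi(g)\big|^2\leq CL\delta M.\]
\end{lem}
\begin{proof}
Let $f$ take values in $[0,1]$ and put $\Ec(f):=\langle f,(I-P)f\rangle_\pi$. The sum of the squared increments of $f$ over the edges of $H$ is $4|E(H)|\Ec(f)$. Write $\omega(z):=\max_{y\in W_z}|f(y)-f(z)|\leq1$. If $\|W_z\|\leq L$, then $\omega(z)^2$ is at most $L/\ep$ times the sum of the squared increments over $W_z$, by the Cauchy--Schwarz inequality along a path. The kernel degree of $z$ is at most $2\|W_z\|$, so (\ref{e:gap}) and (\ref{e:stars}) give
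\begin{equation}\label{e:trace}
\frac1M\sum_z\max_{W_z}|f-\bar f|^2\leq\frac CM\sum_z\|W_z\|\,\omega(z)^2\leq CL^2\ep^{-3}\Ec(f)+C\delta .
\end{equation}
Using $\pi(W_z^\circ)\leq C\|W_z\|/M$ and (\ref{e:stars}) once more, we obtain
\begin{equation}\label{e:poin}
\Var_\pi(f)+|\pi(f)-\bar f|^2=\pi\big((f-\bar f)^2\big)\leq CL^3\ep^{-3}\Ec(f)+CL\delta .
\end{equation}

Let $v_i:=\Var_\pi(P^ig)$. The spectrum of $P$ lies in $[0,1]$, so $\Ec(P^ig)$ is non-increasing in $i$ and is at most $v_i-v_{i+1}$. By (\ref{e:poin}),
\[v_i\leq CL^3\ep^{-3}(v_i-v_{i+1})+CL\delta.\]
Iterating gives $v_T\leq e^{-cL}+CL\delta\leq CL\delta$. Hence $\Ec(P^{2T}g)\leq v_T/T\leq CL^{-3}\ep^3\delta$. Insert this into (\ref{e:trace}) and (\ref{e:poin}) with $f=P^{2T}g$. Since $\pi(f)=\pi(g)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:cut} and \ref{t:prof}]
Let $t$ be the time in Theorem \ref{t:prof}. Both $t$ and $t':=t-3T$ have the form (\ref{e:t}). By Lemma \ref{l:trans} there is a sequence $\eta_n\to0$ such that, with high probability, all but $\eta_nN$ kernel vertices $x$ satisfy the following:
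\begin{itemize}
\item $P_x(\Hc^-)\geq\Phi(-s)-\eta_n$, with $\Hc^-$ defined at time $t$;
\item $P_x(\Hc^+)\geq\Phi(s)-\eta_n$ and (\ref{e:coll}), both at time $t'$;
\item $\|W_x\|\leq L$.
\end{itemize}
Call these kernel vertices \emph{good}. By the remark after (\ref{e:stars}), all but a vanishing proportion of the vertices $v$ of $H$ lie in no set $W_z^\circ$ with $z$ not good. Fix such a $v$. The walk from $v$ can enter the kernel at no more than two vertices, and these are good.

For the lower bound, let $x$ be good. Consider the kernel vertices $\hat z$ of its cover that have kernel depth at most $K$. The tube of each contains at most $J$ kernel vertices. If $\hat z$ is reached directly, it is therefore among the first $J$ kernel vertices visited, and so $\sum_{\hat z}F_R(\hat z)\leq J$. The number of these vertices with $F_R(\hat z)\geq M^{-1}\exp((\log M)^{1/3})$ is thus at most
\[JM\exp\big(-(\log M)^{1/3}\big)=o(M).\]
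Let $U_x$ be the union of the sets $W_z^\circ$ over their projections $z$, which include $x$ itself. Then $\pi(U_x)=o_\Pb(1)$ uniformly in $x$. On $\Hc^-$ the walk from $x$ stays in $U_x$ up to time $t$.

Let $U$ be the union of $U_x$ over the possible entry points $x$ from $v$. The walk from $v$ stays in $U$ until it enters the kernel. The strong Markov property then gives
\[d_v(t)\geq P_v(X_t\in U)-\pi(U)\geq\Phi(-s)-o_\Pb(1).\]

For the upper bound, let $x$ be good and let $g$ be the indicator of any set. Since $X_{t'}\in W_{Z_{t'}}$,
\[\big|P^{t'+2T}g(x)-\pi(g)\big|\leq1-P_x(\Hc^+)+\sum_zP_x(\Hc^+,Z_{t'}=z)\max_{W_z}\big|P^{2T}g-\pi(g)\big|.\]
By the Cauchy--Schwarz inequality, (\ref{e:coll}) and Lemma \ref{l:smooth}, the sum is at most $C((\log M)^8L\delta)^{1/2}$, which tends to zero. Hence $d_x(t-T)\leq\Phi(-s)+o(1)$. The vertex $v$ lies in a star of size at most $L$. By the commute time identity, the walk from $v$ reaches the kernel in expected time at most $CL^2\ep^{-3}=o(T)$. Since $d_x$ is non-increasing, the strong Markov property gives $d_v(t)\leq\Phi(-s)+o(1)$.

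We have shown that, for every $\eta>0$, with high probability at most a proportion $\eta$ of the vertices of $H$ satisfy $|d_v(t)-\Phi(-s)|>\eta$. This is a graph property, so it holds with high probability for $\Cc_1$. This proves Theorem \ref{t:prof}. Since $d_v$ is non-increasing, it follows that
\[t^v_{\rm mix}(\eta)=h^{-1}\log M+O_\Pb(\ep^{-3}\sqrt{\log M})\]
for each $\eta\in(0,1)$. Theorem \ref{t:cut} now follows from Lemma \ref{l:h}.
\end{proof}

\end{document}
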